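# Exponentially Fast-Forwarded Quantum Circuits for Collective Amplitude Damping in $N$-Qubit Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qubits that share an environment lose their energy collectively, and circuits that reproduce this process are needed to model both correlated noise and superradiance. An earlier two-qubit circuit is accurate to second order in time, while general Lindbladian algorithms take a number of steps at least linear in the number $N$ of qubits to reach the superradiant burst. In this work, we construct a circuit that simulates collective amplitude damping for every $N$, every time and every input state, with diamond-norm error $\varepsilon$. On registers holding the total-spin labels, it has $\mathrm{polylog}(N/\varepsilon)$ gates, independently of the time. On the physical qubits, it has $N\,\mathrm{polylog}(N/\varepsilon)$ gates and depth $\mathrm{polylog}(N/\varepsilon)$, and both are optimal up to polylogarithmic factors. The circuit replaces the record of emitted photons by a short sufficient statistic, whose distribution we compute without following individual emissions. The method covers every decay ladder with polynomial rates of fixed degree, including multiphoton loss. We also show that the exact channel has Kraus rank $1+N(N+1)/2$.

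## I. Introduction

Simulating quantum dynamics is one of the main tasks for which quantum computers are being built. Real systems are open, so the object to be simulated is often a quantum channel. A basic example is amplitude damping, the loss of energy to an environment at zero temperature. If each qubit has its own environment, one ancilla and a few gates per qubit reproduce this channel exactly at any time [1]. If $N$ qubits share an environment, they decay through the total lowering operator $J^-$. An inverted ensemble then radiates in a burst at a time near $\ln N/(N\gamma)$, where $\gamma$ is the single-qubit decay rate, while other states remain partly dark [2,3].

Hama [4] expressed this collective process as a circuit for two qubits. That circuit acts on total-spin labels and assigns one rotation to each decay channel. Its angles match the master equation through second order in $\gamma t$. The same work outlines an extension to $N$ qubits with $\binom{N+1}{2}$ rotations, again fixed by a short-time expansion. Later circuits for collective decay use collision models, variational methods or time stepping [5–8]. Exact formulas for the populations are also known [9,10], but they contain up to order $N$ terms and do not give a circuit for coherent inputs.

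The best general algorithms simulate a jump operator $L$ with a number of queries linear in $t\|L\|^2$, which is optimal for black-box access [11–13]. Since $\|J^-\|^2\ge N^2/4$, they take order $N\ln N$ sequential queries to reach the burst, even in the total-spin basis. The accelerated Lindbladian algorithms that we know of assume unitary or Hermitian jump operators, or a total jump rate that does not depend on the state [14–17]. The operator $J^-$ has none of these properties.

In this paper, we show that collective amplitude damping can be fast-forwarded exponentially. In the total-spin encoding used in Ref. [4], $\mathrm{polylog}(N/\varepsilon)$ gates suffice at every time, including all coherences between different total spins (Theorem 1). Combining this with a recent parallel Schur transform [18] gives nearly optimal size and depth on the physical qubits (Theorem 2).

Several ingredients are standard. These are the photon-counting expansion [19], the resulting amplitudes for superradiant emission [20], sufficient statistics for birth-and-death processes [21], state preparation from cumulative probabilities [22], and Fourier inversion of distributions [23]. Our contribution is to use a sufficient statistic as a coherent environment and to compute its distribution in polylogarithmic time, uniformly in the initial level and the time.

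The paper is organized as follows. Section II recalls the Kraus representation and uses one and two qubits to show what the environment must remember. Section III constructs the circuit and proves the main result. Section IV extends it to the physical qubits and to other decay processes. Section V concludes. The appendices contain the classical computations used inside the circuit.

## II. Single- and Two-Qubit Amplitude Damping

### A. Quantum Master Equation

We set $\hbar=\gamma=1$ and consider

$$
\dot\rho=\mathcal L(\rho)=-i[H,\rho]+L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}. \tag{1}
$$

Collective amplitude damping is the case $H=0$ and $L=J^-=\sum_{a=1}^N\sigma_a^-$, where $\sigma^-$ takes the excited state to the ground state.

Errors are measured in the diamond norm. If two channels are obtained from isometries $V$ and $W$ by discarding the same environment, their distance is at most $2\|V-W\|$.

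### B. Kraus Representation and Quantum Circuit

A *record* $\omega=(t_1,\dots,t_k)$ lists emission times $0<t_1<\dots<t_k<t$. We give the records with each $k$ the Lebesgue measure, and the empty record unit mass. Expanding $e^{t\mathcal L}$ in the term $L\rho L^\dagger$ gives [19]

$$
e^{t\mathcal L}(\rho)=\int M_\omega\rho M_\omega^\dagger\,d\omega,\qquad
M_\omega=e^{(t-t_k)F}L\cdots Le^{(t_2-t_1)F}Le^{t_1F}, \tag{2}
$$

where $F=-iH-\frac12L^\dagger L$. Thus $V=\int M_\omega\otimes|\omega\rangle\,d\omega$ is an isometry that dilates the channel.

For one qubit, $M_{(t_1)}=e^{-t_1/2}\sigma^-$. The emission time changes only a scalar factor, so an ancilla that stores the photon number is enough. This gives the familiar circuit with one controlled rotation.

For two qubits, the amplitude to emit exactly one photon is $\sqrt2\,e^{-t}$ from the top triplet state and $\sqrt2\,e^{-t_1}$ from the middle one. These functions of $t_1$ are neither proportional nor orthogonal, as was observed in Ref. [24]. Their overlap, $2e^{-t}(1-e^{-t})$, determines how much coherence survives the emission.

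A correct circuit must therefore store more than the photon number. On the other hand, storing every emission time requires order $N$ registers. We next find a short description that preserves all the overlaps.

## III. Collective Amplitude Damping in $N$-Qubit Systems

### A. Hilbert-Space Structure

The $N$-qubit space has a basis $|j,n,\alpha\rangle$. Here $j$ is the total spin, $n=j+m\in\{0,\dots,2j\}$ is the height above the lowest state, $m$ is the eigenvalue of $J^z$, and $\alpha$ labels the multiplicity. In this basis,

$$
J^-|j,n,\alpha\rangle=\sqrt{n(2j+1-n)}\;|j,n-1,\alpha\rangle. \tag{3}
$$

The label $\alpha$ is a spectator, and we omit it until Sec. IV. The labels $2j$ and $n$ are stored in binary on $O(\log N)$ qubits.

### B. Quantum Master Equation and Effective Representation

We will use only the fact that the rate in Eq. (3) is a polynomial. Fix $d\ge1$. A *polynomial ladder of degree $d$* has basis states $|b,n\rangle$ with $0\le n\le D_b\le D$ and $D\geq1$, and operators

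$$
L|b,n\rangle=\sqrt{\lambda_b(n)}\,|b,n-1\rangle,\qquad H|b,n\rangle=E_b(n)|b,n\rangle. \tag{4}
$$

Both $\lambda_b$ and $E_b$ are polynomials of degree at most $d$. The coefficients of $\lambda_b$ are integers, and those of $E_b$ are rational. We require $\lambda_b(0)=0$ and $\lambda_b(n)\ge1$ for $1\le n\le D_b$.

We take $t$ rational. Let $\ell\ge2$ bound $\log(1/\varepsilon)$ and the bit lengths of $b$, $D$, $t$ and the coefficients. We assume that the coefficients can be computed from $b$ in time $\mathrm{poly}(\ell)$. All implied constants and polynomials may depend on $d$.

Collective damping has $d=2$, $b=2j$ and $D=N$. A detuning and a collective Lamb shift,

$$
H=\Delta J^z+\chi J^+J^-, \tag{5}
$$

also fit Eq. (4).

### C. Kraus Representation

Fix an input $x=(b,n)$ and a record with $k\le n$ photons. Put $t_0=0$, $t_{k+1}=t$, and

$$
\tau_u=t_{k-u+1}-t_{k-u},\qquad \mu(u)=\lambda_b(n-k+u),\qquad 0\le u\le k.
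$$

Thus $\tau_u$ is the time spent $u$ levels above the final level, and $\mu(u)$ is the decay rate there. We expand the complex rate as

$$
\tfrac12\mu(u)+iE_b(n-k+u)=\sum_{r=0}^d g_ru^r,
$$

and define the moments

$$
X_r=\sum_{u=1}^k u^r\tau_u,\qquad 0\le r\le d. \tag{6}
$$

In particular, $X_0=t_k$. Equation (2) gives $M_\omega|b,n\rangle=a_x(\omega)|b,n-k\rangle$, with

$$
a_x(\omega)=\Big(\prod_{u=1}^k\mu(u)\Big)^{1/2}\exp\Big(-g_0t-\sum_{r=1}^d g_rX_r\Big). \tag{7}
$$

For $k>n$ the amplitude is zero. Trace preservation gives $\int|a_x|^2d\omega=1$.

The moments depend on the record alone. Hence, for all inputs simultaneously, the amplitude depends on the record only through $k,X_1,\dots,X_d$. For $r\ge1$, summation by parts gives

$$
X_r=\sum_{i=1}^k\big[(k-i+1)^r-(k-i)^r\big]t_i. \tag{8}
$$

The coefficients in this sum are positive and add up to $k^r$. In particular, $X_1$ is the sum of the emission times.

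For collective damping, $\mu(u)=\mu(0)+(1-2m')u-u^2$, where $m'$ is the final value of $J^z$. With $H=0$, Eq. (7) becomes

$$
M_\omega=e^{(X_2-X_1)/2}\;e^{X_1J^z}\,e^{-tJ^+J^-/2}\,(J^-)^k. \tag{9}
$$

This formula determines how large an exact environment must be.

**Proposition 1.** *For every $t>0$, collective amplitude damping on $N$ qubits has Kraus rank $1+N(N+1)/2$. The same holds on the symmetric subspace.*

*Proof.* The Choi matrix is the integral of the rank-one operators associated with $M_\omega$. Since $M_\omega$ is continuous in the emission times, the Kraus rank is the dimension of the span of the $M_\omega$.

The case $k=0$ contributes one dimension. For $k\ge1$, the moment $X_1$ ranges over $(0,kt)$, and distinct exponentials are linearly independent on this interval. By Eq. (9), the span is that of the operators $\Pi_{m'}e^{-tJ^+J^-/2}(J^-)^k$, where $\Pi_{m'}$ projects onto $J^z=m'$. They are nonzero exactly for $m'=-N/2,\dots,N/2-k$, already in the sector $j=N/2$. Operators with different $(k,m')$ connect different pairs of $J^z$ eigenspaces and are independent. The total is $1+\sum_{k=1}^N(N-k+1)$. ∎

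For $N=2$, this agrees with the four Kraus operators of Ref. [24]. A scheme with $N+1$ nonzero Kraus operators, such as the one outlined in Ref. [4], cannot be exact at any $t>0$ once $N\ge2$.

We now discretize the environment. Fix integers $K$ and $B$. Call a record *short* if $k\le K$, and *long* otherwise. We retain $(t_1,\dots,t_k)$ for a short record and $(X_1,\dots,X_d)$ for a long one. All these numbers lie in $[0,tD^d]$, which we divide into $2^B$ intervals of length $h=tD^d2^{-B}$.

Let $z$ concatenate the binary indices of the intervals containing the retained numbers. It has $kB$ bits for a short record and $dB$ bits for a long one. The pair $(k,z)$ labels a *cell* of records, and the cells do not depend on $x$. Define

$$
P_x(k,z)=\int_{\text{cell}}|a_x(\omega)|^2d\omega,\qquad
\theta_x(k,z)=\mathrm{Im}\Big(g_0t+\sum_{r=1}^dg_r\hat X_r\Big).
$$

Here $\hat X_r$ is obtained from the lower endpoints of the intervals, using Eq. (8) for short records. Our target isometry is

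$$
\tilde V|b,n\rangle=\sum_{k,z}e^{-i\theta_x(k,z)}\sqrt{P_x(k,z)}\;|b,n-k\rangle|k,z\rangle. \tag{10}
$$

Let $G=2^{O(\ell)}$ bound all the $|g_r|$, and put $\eta=dGD^dh$.

**Lemma 1.** *Identify $|k,z\rangle$ with the normalized indicator function of its cell, omitting cells of measure zero. If $\eta\le1/2$, then $\|V-\tilde V\|\le3\eta$.*

*Proof.* By Eq. (8), each $X_r$ with $r\geq1$ varies by at most $D^dh$ within a cell and differs from $\hat X_r$ by at most this amount. By Eq. (7), $\ln|a_x|$ therefore varies by at most $\eta$ in a cell with $k\le n$. The phase of $a_x$ is within $\eta$ of $-\theta_x$.

Equation (10) replaces $a_x$ on each cell by its root mean square times $e^{-i\theta_x}$. The pointwise change is at most $(e^{\sqrt2\eta}-1)|a_x|\le3\eta|a_x|$. Hence $\|(V-\tilde V)|x\rangle\|\le3\eta$.

The vectors $(V-\tilde V)|x\rangle$ are mutually orthogonal, because $b$ is unchanged and $n$ equals the output level plus $k$. The bound therefore holds in operator norm. ∎

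The indicator functions are orthonormal, so replacing them by computational basis states does not change the channel.

### D. Quantum Circuit

#### 1. Procedures

To prepare Eq. (10), we need two kinds of probabilities under $|a_x|^2$. The first is the probability of at least $k$ photons. The second is the probability of exactly $k$ photons together with a prescribed prefix of $z$. Both vanish for $k>n$.

**Lemma 2.** *Let $K\ge6d+2$. Deterministic classical algorithms compute both probabilities as follows.*

*(a) For $k\le K$, the additive error is $2^{-p}$ and the time is $\mathrm{poly}(\ell,K,B,p)$, for any $p$.*

*(b) For $k>K$, the additive error is at most $C_de^{-K/2}$ and the time is $\mathrm{poly}(\ell,K,B)$.*

The proof is in Appendix A. In part (b), the running time depends on $k$ only through its bit length. This is the source of the exponential saving.

We turn these probabilities into amplitudes by the method of Grover and Rudolph [22]. The following form avoids dividing by small probabilities.

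**Lemma 3.** *Let $P\ge0$ be a function on $\{0,1\}^s$ with total mass $w$. Suppose that the mass of every prefix is computed with error at most $\delta$. Then $s$ rotations, each controlled by the preceding bits, prepare a unit vector $|\phi\rangle$ with*

$$
\Big\|\sqrt w\,|\phi\rangle-\sum_z\sqrt{P(z)}\,|z\rangle\Big\|\le7\sqrt{2^s\delta}.
$$

*Proof.* Suppose that the two extensions of a prefix have masses $p_0,p_1$, with nonnegative estimates $\tilde p_0,\tilde p_1$. Rotate the next qubit to the unit vector $\hat e$ parallel to $(\sqrt{\tilde p_0},\sqrt{\tilde p_1})$, or leave it unchanged if both estimates vanish. Since $|\sqrt a-\sqrt{a'}|\le\sqrt{|a-a'|}$,

$$
\big\|\sqrt{p_0+p_1}\,\hat e-(\sqrt{p_0},\sqrt{p_1})\big\|\le2\sqrt{2\delta}.
$$

The $2^i$ prefixes of length $i$ are orthogonal. Applied to the ideal unnormalized state, step $i$ therefore makes an error of at most $2\sqrt{2^{i+1}\delta}$. Summing over $0\le i<s$ proves the bound. ∎

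The circuit consists of five operations.

1. Controlled on $|b,n\rangle$, prepare the photon-number register $|k\rangle$ by Lemma 3. Each prefix mass is the difference of two probabilities of the first kind.
2. Controlled on $|b,n\rangle|k\rangle$, prepare $|z\rangle$ by Lemma 3 applied to $P_x(k,\cdot)$. Unused bits stay zero.
3. Apply the phase $e^{-i\theta_x(k,z)}$.
4. Subtract $k$ from $n$, modulo the register size.
5. Discard $|k,z\rangle$.

Every angle is computed reversibly, used in a rotation, and then uncomputed. No other information about $x$ remains in the ancillas.

#### 2. Results and Interpretations

We choose the parameters in the order $B,\delta,K$. First take $B=O(\ell)$ such that $\eta\le\varepsilon/24$. Then set

$$
\delta=\frac{\varepsilon^2\,2^{-dB}}{2^{16}(D+1)}.
$$

Finally, take $K=O(\ell)$ with $K\geq 6d+2$ and $C_de^{-K/2}\le\delta$. We compute the probabilities for $k>K$ to error $\delta$, and those for $k\le K$ to error $2^{-KB}\delta$. Lemma 2 does both in time $\mathrm{poly}(\ell)$.

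For a fixed input $x$, the photon-number register has at most $2(D+1)$ values, and its prefix masses have error at most $2\delta$. Step 1 thus contributes an error of at most $14\sqrt{(D+1)\delta}\le\varepsilon/16$.

In step 2, Lemma 3 bounds the error of each unnormalized $k$ branch by $7\sqrt{2^{dB}\delta}$, whether it is short or long. The branches are orthogonal, so together they contribute at most $7\sqrt{(D+1)2^{dB}\delta}\le\varepsilon/16$.

Steps 1–3 are controlled on $x$, and step 4 is unitary. These bounds therefore hold in operator norm. Lemma 1 adds at most $\varepsilon/8$. Computing the $\mathrm{poly}(\ell)$ angles to $O(\ell)$ bits adds at most $\varepsilon/4$. The total isometry error is at most $\varepsilon/2$, so the diamond-norm error is at most $\varepsilon$.

When $H=0$, the dependence on $t$ can be removed. Put $t_*=32D/\varepsilon^2$ and suppose $t>t_*$. The mean time to reach $n=0$ is at most $D$, so this happens before $t_*$ with probability at least $1-D/t_*$. Such completed records have the same amplitude at times $t$ and $t_*$, because $\lambda_b(0)=0$.

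All amplitudes are nonnegative when $H=0$, so the two vectors $V|x\rangle$ have overlap at least $1-D/t_*$. By the orthogonality used in Lemma 1, the channels differ by at most $2\sqrt{2D/t_*}=\varepsilon/2$. We may thus replace $t$ by $\min(t,t_*)$. Since $\|\mathcal L\|_\diamond\le2^{O(\ell)}$, rounding this time to $O(\ell)$ bits costs at most $\varepsilon/4$. We then run the circuit with accuracy $\varepsilon/4$.

This proves our main result.

**Theorem 1.** *Fix $d$. For every polynomial ladder of degree $d$ and every $0<\varepsilon<1$, a circuit of $\mathrm{poly}(\ell)$ one- and two-qubit gates implements $e^{t\mathcal L}$ with diamond-norm error at most $\varepsilon$. The circuit can be constructed in classical time $\mathrm{poly}(\ell)$. If $H=0$, the gate bound holds for all $t\ge0$ with $t$ omitted from the definition of $\ell$.*

*In particular, collective amplitude damping of $N$ qubits is implemented on the registers $|2j,n\rangle$ with $\mathrm{polylog}(N/\varepsilon)$ gates, uniformly in $t$.*

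The circuit is deterministic and uses no postselection. Its input may be a superposition of different $j$ and $n$, and may be entangled with other systems. Although up to $N$ photons are emitted, only $O(\log^2(N/\varepsilon))$ qubits are needed to store their record.

## IV. Extension to the Physical Qubits and Other Decay Processes

The qubit Schur transform maps the physical qubits to the labels $|2j,n,\alpha\rangle$ [25]. Prakash, Sureshbabu, Buts and Chakrabarti implement it to operator-norm error $\varepsilon$ with $N\,\mathrm{polylog}(N/\varepsilon)$ gates and depth $\mathrm{polylog}(N/\varepsilon)$ [18, Theorems 1.3 and 7.11].

We apply this transform, then the circuit of Theorem 1, and then the inverse transform. The middle circuit never touches $\alpha$, as Eq. (3) requires. Its ideal isometry preserves the set of valid labels, so the three errors add. We obtain the following result.

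**Theorem 2.** *For all $N$, $t\ge0$ and $0<\varepsilon<1$, collective amplitude damping on the full space of $N$ qubits is implemented to diamond-norm error $\varepsilon$ with $N\,\mathrm{polylog}(N/\varepsilon)$ gates and depth $\mathrm{polylog}(N/\varepsilon)$. With the Hamiltonian (5), the same bounds hold up to a factor polynomial in the bit lengths of $t$, $\Delta$ and $\chi$.*

Neither bound can be improved by more than a polylogarithmic factor. Write $h_N=\sum_{n=1}^N1/n$.

**Proposition 2.** *Let $N\ge200$ and $t\ge20h_N/(N+1)$. Any circuit of one- and two-qubit gates, with ancillas that may be discarded, that implements collective amplitude damping to error $1/2$ has $\Omega(N)$ gates and depth $\Omega(\log N)$.*

*Proof.* Fix one output qubit. From the fully excited input, the mean time to reach the ground state is

$$
\sum_{n=1}^N\frac1{n(N+1-n)}=\frac{2h_N}{N+1}.
$$

By Markov's inequality, the chosen qubit is excited at time $t$ with probability at most $0.1$.

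Now let $|\psi\rangle$ be a computational basis state with $q\le N/100$ excited qubits, including the chosen one. Then $\langle J^+J^-\rangle=q$. On its components, $m=q-N/2$ and $j\ge|m|$, so the rate $n(j-m+1)$ is at least $n(N-2q+1)$. The weight of $|\psi\rangle$ outside the dark subspace $n=0$ is therefore at most $q/(N-2q+1)\le1/98$.

It follows that $\langle\psi|e^{-tJ^+J^-/2}|\psi\rangle\ge97/98$. The empty record alone gives the output a fidelity above $0.97$ with $|\psi\rangle$. The chosen qubit remains excited with at least this probability.

Suppose that the backward light cone of that output contains fewer than $\lfloor N/100\rfloor$ inputs. Let $|\psi\rangle$ excite these inputs and the chosen qubit. The circuit then gives the same marginal for $|\psi\rangle$ as for the fully excited state. This is impossible, because it reproduces each probability to within $1/4$. The light cone thus contains at least $\lfloor N/100\rfloor$ inputs, which gives both bounds. ∎

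Theorem 1 also applies to other dissipative processes. Consider $p$-photon loss, $L=a^p$, for fixed $p$. Write the photon number as $b+pn$ with $0\le b<p$. The rate

$$
\lambda_b(n)=\prod_{i=0}^{p-1}(b+pn-i)
$$

satisfies the conditions of Sec. III B. Hence $p$-photon loss, together with a Kerr Hamiltonian or any fixed-degree polynomial in $a^\dagger a$, is simulated at a cost polylogarithmic in the photon cutoff, the time and $1/\varepsilon$. The same splitting into residue classes treats $L=(J^-)^p$.

## V. Conclusion and Discussion

We have constructed circuits for collective amplitude damping at arbitrary qubit number, time and precision. Their size on the total-spin registers is polylogarithmic in $N/\varepsilon$. This is an exponential improvement in $N$ over both the rotation scheme of Ref. [4] and the general algorithms of Refs. [11–13]. On the physical qubits, the size and depth are optimal up to polylogarithmic factors.

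Two facts make this possible. For polynomial rates, a fixed number of moments of the emission record carries all the information that the environment gains about the input. When many photons are emitted, the distribution of these moments is smooth on its own scale, so a short Fourier series describes it.

The result is asymptotic. We have not optimized the polynomial in $\log(N/\varepsilon)$, and its degree is large, so the construction is intended for fault-tolerant machines. The proof also relies on the level moving in one direction. At finite temperature, or with a transverse drive, Eq. (7) no longer holds, and our argument does not settle those cases.

## Appendix A: Proof of Lemma 2

### 1. Short records

A prefix of $z$ prescribes intervals $I_1,\dots,I_k$ for the emission times, some of which may be the whole range. Cut $[0,t]$ at their endpoints into at most $2k+1$ pieces.

On each piece, form a bidiagonal matrix indexed by $0,\dots,k$. Its $(i,i)$ entry is $-\lambda_b(n-i)$. Its $(i-1,i)$ entry is $\lambda_b(n-i+1)$ if the piece lies in $I_i$, and zero otherwise. Multiply each matrix by the length of its piece, exponentiate, and take the product in time order. The $(0,k)$ entry of this product is the required probability.

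These matrices generate substochastic semigroups, so Appendix B 2 evaluates the product to any precision in the stated time. The probability of at least $k$ photons is one minus the probabilities of $0,\dots,k-1$ photons. This proves part (a).

### 2. Long records

Let $K<k\le n$. Regard $\tau_1,\dots,\tau_k$ as independent exponential variables with rates $\mu(1),\dots,\mu(k)$. Put

$$
v(u)=(1,u,\dots,u^d),\qquad X=(X_0,\dots,X_d)=\sum_{u=1}^k\tau_uv(u).
$$

The squared amplitude is $|a_x|^2=e^{-\mu(0)\tau_0}\prod_{u=1}^k\mu(u)e^{-\mu(u)\tau_u}$, with $\tau_0=t-X_0$. Both probabilities therefore have the form

$$
I=\mathbb E\big[e^{-\kappa(t-X_0)}\,\mathbf 1\{X_0\le t\}\,\mathbf 1\{X\in\mathcal B\}\big], \tag{A1}
$$

where $\mathcal B$ is a box with rational or infinite endpoints. For at least $k$ photons, take $\kappa=0$ and no box constraint. For exactly $k$ photons with a prescribed prefix, take $\kappa=\mu(0)$.

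**Normalization.** Approximate the complex roots of $\mu$ to within $1/4$, which takes polynomial time [26]. For each approximation, mark the integer nearest to its real part and the two neighbors of that integer. Call the marked indices in $[1,k]$ *exceptional*, and the others *regular*. There are at most $3d$ exceptional indices. Every regular index is at distance at least $1$ from every root.

Write $X=X'+X''$ for the sums over regular and exceptional indices. The mean and covariance of $X'$ are

$$
\sum_{u\ \mathrm{reg}}\frac{v(u)}{\mu(u)},\qquad \sum_{u\ \mathrm{reg}}\frac{v(u)v(u)^{T}}{\mu(u)^2}.
$$

Lemma 4 in Appendix B computes them to any polynomial number of bits.

The covariance has eigenvalues between $2^{-O(\ell)}$ and $2^{O(\ell)}$. For the lower bound, keep any $d+1$ regular indices. Their vectors $v(u)$ form a nonsingular integer Vandermonde matrix, and all the entries and rates are at most $2^{O(\ell)}$.

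An approximate Cholesky factorization thus gives a rational invertible matrix $A$ and a rational vector $\bar X$ such that $Y=A(X'-\bar X)$ satisfies

$$
|\mathbb EY|\le1,\qquad \tfrac14|\xi|^2\le\mathrm{Var}(\xi\cdot Y)\le|\xi|^2\quad(\xi\in\mathbb R^{d+1}). \tag{A2}
$$

For given $\xi$, set $q(u)=\xi\cdot Av(u)$ and $c_u=q(u)/\mu(u)$. Up to a constant, $\xi\cdot Y=\sum_{u\ \mathrm{reg}}c_ue_u$, where the $e_u$ are independent exponential variables of mean one. Its variance is $\sigma^2=\sum_{u\ \mathrm{reg}}c_u^2$, and

$$
\varphi(\xi):=\mathbb Ee^{i\xi\cdot Y}=e^{-i\xi\cdot A\bar X}\prod_{u\ \mathrm{reg}}\frac{\mu(u)}{\mu(u)-iq(u)}. \tag{A3}
$$

**Tails.** Let $\xi$ be a signed coordinate vector, so that $\sigma\le1$. Using $-y-\ln(1-y)\le y^2$ for $|y|\le1/2$, we get

$$
\mathbb E\exp\big(\tfrac12\xi\cdot(Y-\mathbb EY)\big)=\prod_{u\ \mathrm{reg}}\frac{e^{-c_u/2}}{1-c_u/2}\le e^{1/4}.
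$$

Markov's inequality and Eq. (A2) give $\Pr(\xi\cdot Y\ge K)\le3e^{-K/2}$. For the cube $Q=(-K,K)^{d+1}$, it follows that

$$
\Pr(Y\notin Q)\le6(d+1)e^{-K/2}. \tag{A4}
$$

**Fourier decay.** If a polynomial $p$ has degree at most $d$ and $u$ is at distance at least $1$ from its roots, factorization gives

$$
|p(u')|\le(1+|u-u'|)^d\,|p(u)|. \tag{A5}
$$

Fix $\xi\ne0$, and let $u_*$ maximize $|c_u|$ over the regular indices. Choose $K$ consecutive integers in $[1,k]$ that include $u_*$. For each of them, Eq. (A5) gives $\mu(u)\le K^d\mu(u_*)$. All but at most $2d$ are at distance at least $1$ from the roots of $q$, and these satisfy $|q(u_*)|\le K^d|q(u)|$. After removing the exceptional indices, at least $s=K-5d$ regular indices remain with

$$
|c_u|\ge K^{-2d}|c_{u_*}|.
$$

We claim that

$$
\prod_{u\ \mathrm{reg}}(1+c_u^2)\ge\Big(1+\frac{\sigma^2}{sK^{4d}}\Big)^s. \tag{A6}
$$

If $c_{u_*}^2\ge\sigma^2/s$, those $s$ indices prove the claim. Otherwise every $c_u^2$ is below $\sigma^2/s$. Concavity then gives

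$$
\ln(1+c_u^2)\ge\frac{s\,c_u^2}{\sigma^2}\ln\Big(1+\frac{\sigma^2}{s}\Big),
$$

and summing over $u$ proves the claim again.

Now $|\varphi|^{-2}=\prod(1+c_u^2)$ and $\sigma\ge|\xi|/2$. Equation (A6) therefore yields

$$
|\varphi(\xi)|\le\big(2K^{2d+1}/|\xi|\big)^{s}.
$$

Put $\nu_0=2K^{2d+2}$. At most $2(d+1)(3r)^d$ vectors $\nu\in\mathbb Z^{d+1}$ have $\|\nu\|_\infty=r$. Since $s\ge d+2$,

$$
\sum_{\|\nu\|_\infty>\nu_0}|\varphi(\pi\nu/K)|
\le2(d+1)3^d\,\pi^{-s}\sum_{r>\nu_0}r^d\Big(\frac{\nu_0}{r}\Big)^s
\le2(d+1)3^d\,\pi^{-s}\nu_0^{d+1}=O(e^{-K/2}). \tag{A7}
$$

**Inversion.** Let $f(y)$ be the integrand of Eq. (A1) at $X=\bar X+A^{-1}y+X''$, averaged over the exceptional waiting times. Then $0\le f\le1$ and $I=\mathbb Ef(Y)$.

Reduce each coordinate of $Y$ modulo $2K$ into the cube $Q$. By Eq. (A4), this changes the expectation by $O(e^{-K/2})$. The reduced variable has Fourier coefficients $\varphi(\pi\nu/K)$, which are absolutely summable by Eq. (A7). Truncating the Fourier series of its density gives

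$$
I=\frac1{(2K)^{d+1}}\sum_{\|\nu\|_\infty\le\nu_0}\varphi(\pi\nu/K)\int_Qf(y)\,e^{-i\pi\nu\cdot y/K}\,dy+O(e^{-K/2}). \tag{A8}
$$

**Evaluation.** The sum in Eq. (A8) has $\mathrm{poly}(K)$ terms. By Eq. (A2), $\varphi$ has a bounded gradient, so its argument may be replaced by a rational approximation. Lemma 4 then evaluates the logarithm of the product in Eq. (A3). It applies because $|\mu(u)-iq(u)|\ge\mu(u)\ge1$. The exceptional factors are removed individually.

To evaluate the integral, write out the average over the exceptional $\tau_u$ with their densities $\mu(u)e^{-\mu(u)\tau_u}$. The constraints

$$
y\in Q,\qquad \tau_u\ge0,\qquad X_0\le t,\qquad X\in\mathcal B
$$

define a bounded rational polytope of dimension at most $4d+1$, with a bounded number of facets. Apart from the constant $\prod_{u\ \mathrm{exc}}\mu(u)$, the integrand is the exponential of an affine function. The real part of that function is nonpositive on the polytope. Appendix B 3 evaluates such integrals.

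Polynomially many bits suffice to make the total numerical error in Eq. (A8) at most $e^{-K/2}$. This proves part (b). ∎

## Appendix B: Arithmetic Subroutines

### 1. Sums over long ranges

**Lemma 4.** *Let $p$ have degree at most $d$ and Gaussian rational coefficients, with $|p(u)|\ge1$ at the integers $1\le u\le k$. Consider the sums*

$$
\sum_{u=1}^k\frac{u^r}{p(u)^s}\quad(0\le r\le2d,\ s\in\{1,2\}),\qquad \sum_{u=1}^k\ln p(u)\pmod{2\pi i}.
$$

*Each can be computed to error $2^{-P}$ in time polynomial in $P$, $\log k$ and the bit length of $p$.*

*Proof.* Approximate the roots of $p$ to within $1/4$ [26]. Bisect the integer range recursively. Stop at a block $\{c,\dots,c+w\}$ if $w=0$, or if the approximations certify that every root is at distance at least $4w$ from $c$.

A block that is split lies within $O(w)$ of a root. Only $O(d)$ blocks are therefore split at each scale, and there are $O(d\log(k+1))$ final blocks. Blocks with $w=0$ are evaluated directly.

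For any other final block, consider the disk $|\zeta-c|\le2w$. For every root $\zeta_0$, the ratio $(\zeta-\zeta_0)/(c-\zeta_0)$ is within $1/2$ of $1$ on this disk. Hence $|p(\zeta)|\ge2^{-d}$, and $\ln(p(\zeta)/p(c))$ has a holomorphic branch bounded by $d$. The function $\zeta^rp(\zeta)^{-s}$ is bounded by $k^{O(1)}$ times a constant.

By Cauchy's estimates, the Taylor series of these functions at $c$ converge on the block at rate $2^{-i}$. Truncation at degree $O(P+\log k)$ thus suffices. Their Taylor coefficients are Gaussian rationals, obtained from $p$ by power-series arithmetic. Faulhaber's formula gives the sums $\sum_{u=c}^{c+w}(u-c)^i$ exactly. For the logarithmic sum, add $(w+1)\ln p(c)$. All these operations take polynomial time. ∎

### 2. Matrix exponentials

Suppose that $\|e^{sM}\|\le3$ for $0\le s\le1$ in a submultiplicative norm. Choose $J=O(\log(2+\|M\|))$ with $2^{-J}\|M\|\le1$. Compute $e^{2^{-J}M}$ by its Taylor series and square the result $J$ times.

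While the error is below $1$, each squaring multiplies it by at most $7$. Thus $O(J)$ additional bits suffice. The time is polynomial in the dimension, the bit length of $M$ and the number of bits required.

### 3. Exponential integrals over polytopes

A rational polytope of fixed dimension $r$ with a bounded number of facets can be triangulated in polynomial time into a bounded number of rational simplices. If it has empty interior, the integral is zero.

On a simplex $S$, let an affine function $\psi$ take the values $w_0,\dots,w_r$ at the vertices. Let $M$ have diagonal entries $w_0,\dots,w_r$, entries $1$ on its superdiagonal, and zeros elsewhere. Expanding $e^M$ in its superdiagonal part gives the Hermite–Genocchi formula

$$
\int_Se^{\psi}=r!\,\mathrm{vol}(S)\,[e^M]_{0r}.
$$

If every $w_i$ has nonpositive real part, then $\|e^{sM}\|\le e^s$ for $s\geq0$. Appendix B 2 therefore evaluates the integral to any required precision in polynomial time.
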